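\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\EE{{\mathbb E}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\R{{\mathcal R}}
\def\gA{{\mathfrak A}}
\def\gB{{\mathfrak B}}
\def\f{\varphi}
\def\e{\varepsilon}
\def\Ad{{\rm Ad}\,}
\def\Exp{{\rm Exp}}
\def\vir{{\rm Vir}}
\def\geo{\varphi_{\rm geo}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title{Thermal States and Complete Rationality\\ in Conformal QFT}
\author{Claude}
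\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the translation KMS states of an arbitrary local conformal net $\A$ on $\RR$, with central charge $c$. Camassa, Longo, Tanimoto and Weiner proved that the KMS state is unique if $\A$ is completely rational. We prove the converse in a strong form: if $\A$ is not completely rational, then every number $e\ge \pi c/12\beta^2$ is the energy density of a primary KMS state at inverse temperature $\beta$. Thus uniqueness of the KMS state characterizes complete rationality, and a conformal net has either one primary KMS state or at least a continuum of them. The states are obtained by perturbing the geometric KMS state with elements of the relative commutant of a long interval.
\end{abstract}

\section{Introduction}

The pure phases of an infinitely extended quantum system are described by its primary KMS states. A basic problem is to decide, from the algebra of observables, whether there is more than one phase. For a chiral conformal field theory, scale invariance makes the answer independent of the temperature. One may therefore hope to read it off from the superselection structure.

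Let $\A$ be a local conformal (diffeomorphism covariant) net, restricted to the real line, with translations as dynamics. Camassa, Longo, Tanimoto and Weiner \cite{CLTW1} showed that $\A$ always has a distinguished KMS state $\geo$, the geometric one. Their main theorem says that there is no other when $\A$ is completely rational. In the sequel \cite{CLTW2} they asked whether the thermal structure reflects the dichotomy between rational and non-rational nets found by Longo and Xu \cite{LX}. As evidence, they constructed continuous families of KMS states on the $U(1)$-current net and on the Virasoro nets $\vir_c$, $c\ge1$. These families come from automorphisms that shift a current by a constant. Later work has dealt with non-equilibrium steady states \cite{HL}, rotational KMS states \cite{LT}, and ground states of the same models \cite{Tanimoto}. To our knowledge, it has remained open whether a general non-rational net has even one non-geometric KMS state.

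Our main result settles this question. \emph{If a conformal net $\A$ with central charge $c$ is not completely rational, then for all $\beta>0$ and all
\[
e\ \ge\ \frac{\pi c}{12\beta^2}
\]
it has a primary $\beta$-KMS state with energy density $e$.} Together with the theorem of \cite{CLTW1}, which we do not reprove, this shows that \emph{$\A$ has a unique KMS state if and only if it is completely rational} (Theorem \ref{main}). We assume nothing about strong additivity, nuclearity or the sectors of $\A$. The range of $e$ cannot be enlarged in general, as the classification for $\vir_1$ in \cite{CLTW2} shows.

A general net has no current to shift, so we select phases by boundary conditions, as in statistical mechanics. We perturb $\geo$ by a bounded operator $h$ that commutes with the algebra of a long interval. The dynamics inside the interval is unchanged. We then stretch the interval by a diffeomorphism and follow the free energy of the perturbation, whose rate of change is a pressure. Fix $q>0$. There are two possibilities. The first is that, for arbitrarily long intervals, some $h$ exerts an excess pressure $q$ in a stable way. A limit then produces a phase whose energy density exceeds that of $\geo$ by $q$. The second is that the pressure is bounded uniformly in $h$. In this case we construct a normal conditional expectation for the two-interval inclusion, and $\A$ turns out to be completely rational.

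This alternative is set up in Section \ref{profiles}, and its two branches are treated in Section \ref{results}. Both rely on a compactness property of states with bounded local energy, which is proved in Appendix \ref{compactness}.

\section{Preliminaries}

\subsection{Conformal nets and complete rationality}\label{nets}

We identify $S^1$ with $\RR\cup\{\infty\}$. We write $\rho_t$ for rotations, $\delta_t(p)=e^tp$ for dilations, and $E'$ for the interior of the complement of $E\subset S^1$. A {\bf conformal net} is understood as in \cite{CLTW1}. It is an isotonous, local family of von Neumann algebras $\A(I)$ on a separable Hilbert space $\H\neq\CC$, indexed by the intervals of $S^1$. It is covariant under a strongly continuous projective representation $U$ of ${\rm Diff}(S^1)$, and $\Ad U(\gamma)$ is trivial on $\A(I)$ when $\gamma$ is the identity on $I$. The M\"obius group is unitarily represented with $L_0\ge0$, and its invariant vectors are the multiples of a cyclic unit vector $\Omega$. We put $\omega=\<\Omega,\cdot\,\Omega\>$.

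We use the following standard consequences \cite{GF,FJ,GL}. Haag duality $\A(I')=\A(I)'$ holds, so $U(\gamma)\in\A(I)$ if $\gamma$ is the identity on $I'$. The net is additive with respect to open coverings, and the algebras of the intervals containing a given point have intersection $\CC1$. Every eigenvector of $L_0$ is cyclic for every $\A(I)$ (Reeh-Schlieder). The modular unitaries of $(\A(\RR_+),\Omega)$ are $\Delta^{it}=U(\delta_{-2\pi t})$. As $|t|\to\infty$, $U(\delta_t)$ tends weakly to the projection onto $\CC\Omega$.

For a union $E=I_1\cup I_2$ of two intervals with disjoint closures, the {\bf two-interval inclusion} is
\[
\A(E):=\A(I_1)\vee\A(I_2)\ \subset\ \hat\A(E):=\A(E')'.
\]
The {\bf split property} means that $x\otimes y\mapsto xy$ extends to an isomorphism of $\A(I_1)\otimes\A(I_2)$ onto $\A(E)$. It holds for every conformal net \cite{MTW}. The net is {\bf strongly additive} if $\A(I)$ is generated by the algebras of the two components of $I\setminus\{p\}$, for $p\in I$. It is {\bf completely rational} if it is split, strongly additive, and the two-interval inclusion has finite index \cite{KLM}.

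\subsection{The stress-energy tensor}

A {\bf test function} is a real element of $C_c^\infty(\RR)$. We regard it as a vector field, so that $(\gamma_*g)\circ\gamma=\gamma'g$. To each smooth real vector field $v$ on $S^1$ there corresponds a self-adjoint operator $T(v)$, with the following properties \cite{Carpi,CW,FH}.
\begin{itemize}
\item[(T1)] The space $\D=\bigcap_n{\rm Dom}(L_0^n)$ is a core for $T(v)$. For $\xi\in\D$, the map $v\mapsto T(v)\xi$ is linear and continuous in the $C^\infty$ topology. The group $e^{itT(v)}$ represents the flow of $v$, and $\omega(T(v))=0$.
\item[(T2)] For a test function $g$ and a compactly supported diffeomorphism $\gamma$ of $\RR$,
\[
\Ad U(\gamma)(T(g))=T(\gamma_*g)-\frac{c}{24\pi}\int g\,\{\gamma\},\qquad
\{\gamma\}=\Big(\frac{\gamma''}{\gamma'}\Big)'-\frac12\Big(\frac{\gamma''}{\gamma'}\Big)^2 .
\]
\item[(T3)] If $g\ge0$ is a test function, then $T(g)$ is bounded below \cite[Theorem 4.1]{FH}.
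\end{itemize}
Expectation values of unbounded operators are defined by spectral measures, and may equal $+\infty$ for operators bounded below. Since $\D$ is a common core, we also have:
\begin{itemize}
\item[(T4)] For any $\xi\in\H$, the set $\{v:\xi\in{\rm Dom}\,T(v)\}$ is a vector space, and $v\mapsto T(v)\xi$ is a linear map on it with closed graph. If $0\le g_0\le g$ are test functions, then $T(g_0)\le T(g)+C$ as quadratic forms, for some constant $C$.
\end{itemize}
The first statement follows by taking scalar products with vectors of $\D$. The second follows from (T3) applied to $g-g_0$.

\subsection{KMS states and the geometric state}\label{kms}

Let $\gA$ be the $C^*$-algebra generated by the $\A(I)$, $I\Subset\RR$. A state $\psi$ is {\bf $\beta$-KMS} for an automorphism group $\alpha$ if, for all $x,y$, the function $t\mapsto\psi(x\alpha_t(y))$ has a bounded continuous extension to the strip $0\le\Im z\le\beta$, analytic inside, with value $\psi(\alpha_t(y)x)$ at $t+i\beta$. On $\gA$ the group is always that of translations. By \cite[Theorems 1 and 4.5]{TW}, every KMS state on $\gA$ is locally normal and is an integral of {\bf primary} (factorial) KMS states over a probability measure.

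We say that a locally normal state $\psi$ has {\bf energy density} $e$ if
\[
\psi(T(g)^2)<\infty\quad\text{and}\quad\psi(T(g))=e\int g\qquad\text{for every test function } g .
\]
A dilation turns a $1$-KMS state with energy density $e$ into a $\beta$-KMS state with energy density $e/\beta^2$. We therefore take $\beta=1$ until Section \ref{conclusion}.

By \cite[Section 2.8]{CLTW1}, the map $u\mapsto e^{2\pi u}$ is locally implemented by diffeomorphisms and induces an isomorphism $\Exp$ of $\gA$ onto the $C^*$-algebra $\gB$ generated by
\[
\B(I):=\A(e^{2\pi I}),\qquad I\Subset\RR .
\]
It carries translations to $\alpha_t:=\Ad U(\delta_{2\pi t})=\Ad e^{itL}$, where $L=-\log\Delta$. Put
\[
\M:=\gB''=\A(\RR_+),\qquad \f:=\omega|_\M,\qquad \Theta(g):=\Exp(T(g)).
\]
The {\bf geometric state} $\geo=\f\circ\Exp$ is a primary KMS state. By (T2) its energy density is
\[
e_0:=\frac{\pi c}{12}.
\]
We shall construct KMS states on $(\gB,\alpha)$, where $\Theta$ plays the role of $T$. Note that every normal state of $\M$ or of $\B(I)$ is given by a vector of $\H$.

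Let $\G$ be the group of diffeomorphisms of $\RR$ that agree with a translation near $+\infty$ and with a possibly different translation near $-\infty$. In the coordinate $p=e^{2\pi u}$, an element of $\G$ is a dilation near $0$ and near $\infty$, so it extends to an odd diffeomorphism of $S^1$. Hence $\gamma\in\G$ defines an automorphism of $\M$, again denoted by $\gamma$, which maps $\B(I)$ onto $\B(\gamma I)$. Property (T2) becomes
\begin{equation}\label{law}
\gamma(\Theta(g))=\Theta(\gamma_*g)-\frac{c}{24\pi}\int g\,\{\gamma\},\qquad\gamma\in\G .
\end{equation}

\subsection{Relative entropy and perturbed states}

We recall some facts from \cite[Chapters 5 and 12]{OP}, \cite[Section 5.4.1]{BR} and \cite{DJP}. Let $\sigma$ be a faithful normal state of $\M$, and let $S(\chi\|\sigma)\in[0,\infty]$ be Araki's relative entropy of a normal state $\chi$. It is convex in $\chi$, and its sublevel sets are weakly compact in $\M_*$. It decreases when both states are composed with a normal unital completely positive map. If $\xi_\chi,\xi_\sigma$ are the representing vectors in the natural cone, then
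\begin{equation}\label{cone}
\|\xi_\chi-\xi_\sigma\|^2\le-2\log\<\xi_\chi,\xi_\sigma\>\le S(\chi\|\sigma).
\end{equation}

For $h=h^*\in\M$, the perturbed functional $\sigma^h$ is determined by the relation $\log\Delta_{\sigma^h,\Omega}=\log\Delta_{\sigma,\Omega}+h$ between relative modular operators. We put
\[
P(\sigma,h):=\log\sigma^h(1)=\log\|\Delta_{\sigma^h,\Omega}^{1/2}\Omega\|^2,\qquad[\sigma^h]:=\sigma^h/\sigma^h(1).
\]
These objects are covariant under automorphisms of $\M$, and
\begin{equation}\label{var}
S(\chi\|[\sigma^h])=S(\chi\|\sigma)-\chi(h)+P(\sigma,h),\qquad
P(\sigma,h)=\max_\chi\big(\chi(h)-S(\chi\|\sigma)\big).
\end{equation}
In particular $|P(\sigma,h)|\le\|h\|$. The function $P(\sigma,\cdot)$ is strongly continuous on bounded sets. The state $[\f^h]$ is KMS for $\Ad e^{it(L-h)}$. The functional $\f^h$ is represented in the natural cone by $e^{-(L-h)/2}\Omega$, and this vector is annihilated by $L-h+JhJ$, where $J$ is the modular conjugation.

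\section{Temperature profiles and boundary conditions}\label{profiles}

A {\bf profile} is a strictly positive function $f$ on $\RR$ such that $f-1$ is a test function. Choose $\gamma_f\in\G$ with $\gamma_f'=1/f$, and set
\[
\f_f:=\f\circ\gamma_f,\qquad \ell(f):=\int\Big(\frac1f-1\Big),\qquad
W(f):=e_0\,\ell(f)+\frac{c}{48\pi}\int\frac{f'^2}{f}.
\]
The state $\f_f$ does not depend on the choice of $\gamma_f$, and it is KMS for the flow of $f$. One may think of $f$ as a local inverse temperature, as in \cite{GLM}. Since $\{\gamma_f\}=-f''/f+f'^2/2f^2$, formula \eqref{law} gives
\begin{equation}\label{dW}
\f_f(\Theta(g))=\int g\,\Big(\frac{e_0}{f^2}+\frac{c}{24\pi}\Big(\frac{f''}{f}-\frac{f'^2}{2f^2}\Big)\Big)
=-\frac{d}{ds}W(f+sg)\Big|_{s=0}.
\end{equation}

We need to know how $S(\chi\|\f_f)$ depends on $f$. For states obtained from the vacuum by a diffeomorphism, relative entropies of this kind were computed by Hollands \cite{Hollands}. Here $\chi$ must be arbitrary. We proceed by truncation, as in Donald's theory of semibounded perturbations \cite{Donald}.

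\begin{lemma}\label{truncation}
For each test function $g\ge0$ there is a constant $C$ such that, for every normal state $\chi$ of $\M$,
\[
S(\chi\|\f_{1+g})+C=S(\chi\|\f)+\chi(\Theta(g)).
\]
\end{lemma}
\begin{proof}
Put $k=\Theta(g)$. By (T1), $L+k$ is essentially self-adjoint on $\D$. Let $K$ be its closure. The group $\Ad e^{itK}$ acts on $\M$ as the flow of $1+g$, and on $\M'=\A(\RR_-)$ as $\Ad e^{itL}$. The same is true of $\Ad\Delta_{\f_{1+g},\Omega}^{-it}$. As $\M$ is a factor, $K=-\log\Delta_{\f_{1+g},\Omega}+C$ for some $C\in\RR$.

Fix $h=h^*\in\M$. The operators $k_n=\min(k,n)$ belong to $\M$ by (T3). The operators $K_n=L+k_n-h$ converge to $K-h$ on the core $\D$, hence in the strong resolvent sense. Their spectral measures $\nu_n$ in the vector $\Omega$ therefore converge weakly to the spectral measure $\nu$ of $K-h$. Moreover,
\[
\int e^{-\lambda}d\nu_n(\lambda)=e^{P(\f,h-k_n)},\qquad\int e^{-\lambda}d\nu(\lambda)=e^{P(\f_{1+g},h)-C}.
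\]
The vectors $\Psi_n=e^{-K_n/2}\Omega$ have decreasing norms by \eqref{var}. They satisfy $J\Psi_n=\Psi_n$ and $K_n\Psi_n=J(k_n-h)J\Psi_n$. Hence
\[
\int\lambda e^{-\lambda}d\nu_n(\lambda)=\<\Psi_n,(k_n-h)\Psi_n\>
\]
is bounded below uniformly in $n$. Since $\lambda e^{-\lambda}\le1$, the integrals $\int_{\lambda<0}|\lambda|e^{-\lambda}d\nu_n$ are bounded. So $e^{-\lambda}$ is uniformly integrable for the $\nu_n$, and $P(\f,h-k_n)$ decreases to $a:=P(\f_{1+g},h)-C$.

The sets $\{\chi:\chi(h)-S(\chi\|\f)-\chi(k_n)\ge a\}$ are nonempty, weakly compact and decreasing, so they have a common point. It follows that
\[
\sup_\chi\big(\chi(h)-S(\chi\|\f)-\chi(k)\big)=a=\sup_\chi\big(\chi(h)-S(\chi\|\f_{1+g})-C\big).
\]
The two sides of the asserted identity are thus proper, convex, lower semicontinuous functions of $\chi$ with the same Legendre transform. They coincide by the Fenchel-Moreau theorem.
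\end{proof}

\begin{proposition}\label{entropy}
For every profile $f$, test function $g\ge0$ and normal state $\chi$ of $\M$,
\[
S(\chi\|\f_{f+g})=S(\chi\|\f_f)+\chi(\Theta(g))+W(f+g)-W(f).
\]
\end{proposition}
\begin{proof}
With $\gamma=\gamma_f$ we have $\f_{f+g}=\f_{1+\gamma_*g}\circ\gamma$. Apply Lemma \ref{truncation} to $\gamma_*g$ and $\chi\circ\gamma^{-1}$, and use \eqref{law}. This gives the identity with some constant $C(f,g)$ in place of $W(f+g)-W(f)$.

Taking $\chi=\f_f$ shows that $C(f,g_1+g_2)=C(f,g_1)+C(f+g_1,g_2)$. Positivity of relative entropy, for $\chi=\f_f$ and for $\chi=\f_{f+g}$, gives
\[
-\f_f(\Theta(g))\le C(f,g)\le-\f_{f+g}(\Theta(g)).
\]
Divide $g$ into $n$ equal parts and let $n\to\infty$. We obtain $C(f,g)=-\int_0^1\f_{f+sg}(\Theta(g))\,ds$, which equals $W(f+g)-W(f)$ by \eqref{dW}.
\end{proof}

For $b>0$, consider the relative commutant
\[
\R_b:=\M\cap\B(-b,b)' .
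\]
We call its self-adjoint elements {\bf boundary conditions}. A {\bf stretching} from $b$ to $b'>0$ is an element $\gamma\in\G$ with $\gamma(u)=u\pm(b'-b)$ for $\pm u\ge b$. It restricts to an isomorphism
\[
\theta_{b',b}:\R_b\to\R_{b'} .
\]
This does not depend on $\gamma$, because two choices differ by a diffeomorphism implemented in $\B(-b,b)$. Hence $\theta_{b'',b'}\theta_{b',b}=\theta_{b'',b}$, and $\theta_{b'+r,b+r}$ is a restriction of $\theta_{b',b}$ for $r\ge0$.

For a boundary condition $h\in\R_b$, put
\[
P_h(b'):=P(\f,\theta_{b',b}(h)),\qquad b'>0 .
\]
This function is bounded by $\|h\|$. It is continuous, since locally the stretching can be chosen to depend smoothly on $b'$. If $f-1$ is supported in $(-b,b)$, we can take $\gamma_f$ to be a stretching from $b$ to $b+\ell(f)/2$. Therefore
\begin{equation}\label{length}
P(\f_f,h)=P_h\big(b+\tfrac12\ell(f)\big).
\end{equation}

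\begin{definition}
Let $q>0$. A boundary condition $h\in\R_b$ is {\bf $q$-stable} if $b'\mapsto P_h(b')-2qb'$ has a local maximum at $b'=b$. The net has {\bf pressure bounded by $q$} if there is $b>0$ such that
\begin{equation}\label{bounded}
P_h(b')\le P_h(b)+2q(b'-b)\qquad\text{for all } b'\ge b\text{ and all } h=h^*\in\R_b .
\end{equation}
\end{definition}

\begin{lemma}\label{alternative}
If the pressure is not bounded by $q$, then $\R_b$ contains a $q$-stable boundary condition for arbitrarily large $b$.
\end{lemma}
\begin{proof}
Given $b$, choose $h\in\R_b$ violating \eqref{bounded}. The continuous function $P_h(b')-2qb'$ tends to $-\infty$ as $b'\to\infty$. So it attains its maximum over $[b,\infty)$ at some $b_*$, and $b_*>b$ by the choice of $h$. Then $\theta_{b_*,b}(h)\in\R_{b_*}$ is $q$-stable.
\end{proof}

\section{Non-uniqueness results}\label{results}

\subsection{KMS states from stable boundary conditions}

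Fix $q>0$, and put
\[
e:=e_0+q,\qquad Q(g):=e\int g^2+\frac{c}{48\pi}\int g'^2 .
\]
Stability fixes the mean energy in the perturbed state and also bounds its fluctuations. The second point ensures that no energy is lost in the infinite volume limit. As in the Falk-Bruch inequality \cite{FB}, we bound the variance by a susceptibility and a term that measures non-commutativity.

\begin{lemma}\label{fluctuation}
Let $h\in\R_b$ be $q$-stable, let $\psi=[\f^h]$, and let $g\ge0$ be a test function supported in $(-b,b)$. Then $X:=\Theta(g)-e\int g$ satisfies
\begin{equation}\label{moments}
\psi(X)=0,\qquad\psi(X^2)^{1/2}\le2Q(g)^{1/2}+Q(g')^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{The mean.} Let $\chi$ be a normal state with $S(\chi\|\psi)<\infty$, or equivalently $S(\chi\|\f)<\infty$. Let $f=1+sg$ with $|s|$ small. By Proposition \ref{entropy}, applied to the profile $f$ and the function $|s|g$ for $s<0$, the expectation $\chi(\Theta(g))$ is finite. For either sign of $s$, the proposition then gives
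\[
S(\chi\|\f_f)=S(\chi\|\f)+s\chi(\Theta(g))+W(f).
\]
By \eqref{var}, \eqref{length} and stability,
\[
\chi(h)-S(\chi\|\f_f)\le P(\f_f,h)\le P(\f,h)+q\ell(f).
\]
Using \eqref{var} again, we get $-s\chi(\Theta(g))\le S(\chi\|\psi)+W(f)+q\ell(f)$. Expanding in $s$,
\begin{equation}\label{response}
-s\chi(X)\le S(\chi\|\psi)+s^2Q(g)+O(|s|^3),
\end{equation}
where the remainder and the range of $s$ do not depend on $\chi$. The choice $\chi=\psi$ gives $\psi(X)=0$.

\emph{The susceptibility.} Let $\Psi$ represent $\psi$ in the natural cone. The operators $X$ and $\tilde X=JXJ$ are affiliated with $\M$ and $\M'$, so they have a joint distribution in the vector $\Psi$. We regard them as random variables, with expectation $\EE$. They have the same law, are integrable and have mean zero.

Let $Z$ be a bounded real function of $\tilde X$ with $\EE Z=0$. For small $|t|$, the formula $\chi_t(x)=\<(1+tZ)\Psi,x\Psi\>$ defines a normal state of $\M$, and $\chi_t(X)=t\,\EE(ZX)$. There is a normal unital positive map $\Phi$ from $\M$ to the algebra of bounded functions of $\tilde X$, defined by $\EE(Z_1\Phi(x))=\<\Psi,Z_1x\Psi\>$ for all such functions $Z_1$. It is completely positive because its range is abelian. We have $\psi=\EE\circ\Phi$ and $\chi_t=\EE((1+tZ)\Phi(\cdot))$. By monotonicity,
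\[
S(\chi_t\|\psi)\le\EE\big((1+tZ)\log(1+tZ)\big)\le t^2\,\EE Z^2 .
\]
Insert $\chi=\chi_{-as}$ in \eqref{response}, divide by $s^2$ and let $s\to0$. We find $a\,\EE(ZX)\le a^2\EE Z^2+Q(g)$ for all $a\in\RR$. Hence $(\EE(ZX))^2\le4Q(g)\,\EE Z^2$. As $Z$ is arbitrary and $\EE X=0$,
\begin{equation}\label{first}
\|\EE(X\,|\,\tilde X)\|_2\le2Q(g)^{1/2}.
\end{equation}

\emph{The non-commutative term.} Let $\psi_s=\psi\circ\Ad e^{-isX}$. Its vector in the natural cone is $e^{isX}e^{-is\tilde X}\Psi$. We have $\f\circ\Ad e^{-isX}=\f_f$, where $1/f$ is now the derivative of the flow of $g$ at time $-s$. Thus $\ell(f)=0$, the support of $f-1$ lies in that of $g$, and $f=1+sg'+O(s^2)$ in $C^1$. Since $e^{isX}\in\B(-b,b)$ commutes with $h$, we have $\psi_s=[\f_f^h]$ and $P(\f_f,h)=P(\f,h)$. So \eqref{var} gives
\[
S(\psi\|\psi_s)=S(\psi\|\f_f)-S(\psi\|\f).
\]
Choose a test function $g_1\ge0$ supported in $(-b,b)$ with $f+g_1\ge1$. Compute $S(\psi\|\f_{f+g_1})$ by Proposition \ref{entropy}, starting once from the profile $1$ and once from $f$. As the means are already known, we obtain
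\[
S(\psi\|\psi_s)=e\int(f-1)+W(f)=e\int\frac{(f-1)^2}{f}+\frac{c}{48\pi}\int\frac{f'^2}{f}=s^2Q(g')+O(|s|^3).
\]
By \eqref{cone}, this is an upper bound for $\EE|e^{is(X-\tilde X)}-1|^2$. Fatou's lemma yields
\begin{equation}\label{second}
\|X-\tilde X\|_2\le Q(g')^{1/2}.
\end{equation}
Finally, $\tilde X=\EE(X\,|\,\tilde X)+\EE(\tilde X-X\,|\,\tilde X)$, so \eqref{first} and \eqref{second} prove the lemma.
\end{proof}

\begin{lemma}\label{limit}
If the pressure is not bounded by $q$, there is a KMS state $\psi$ on $\gB$ that satisfies \eqref{moments} for every test function $g\ge0$.
\end{lemma}
\begin{proof}
By Lemma \ref{alternative} there are $q$-stable $h_n\in\R_{b_n}$ with $b_n\to\infty$. Put $\psi_n=[\f^{h_n}]$. By Lemma \ref{fluctuation} and Proposition \ref{compact}, the restrictions of the $\psi_n$ to any $\B(I)$ form a relatively weakly compact subset of its predual. The Eberlein-\v Smulian theorem and a diagonal argument give a subsequence that converges pointwise on $\gB$ to a locally normal state $\psi$. The distributions of $\Theta(g)$ converge weakly, and their second moments are bounded for large $n$. So \eqref{moments} passes to the limit.

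Let $x,y\in\B(I)$. Let $F_n$ be the KMS function of $\psi_n$ for the pair $x,y$ and the group $\alpha^n_t=\Ad e^{it(L-h_n)}$. It is bounded by $\|x\|\|y\|$. For fixed $t$ and large $n$, $h_n$ commutes with $\alpha_s(y)$ for all $|s|\le|t|$, and then $\alpha^n_t(y)=\alpha_t(y)$. Hence the boundary values of $F_n$ converge pointwise to $\psi(x\alpha_t(y))$ and $\psi(\alpha_t(y)x)$. These are continuous in $t$ by local normality. By the Poisson formula for the strip and dominated convergence, $F_n$ converges to a bounded analytic function that extends continuously with these boundary values. Norm approximation gives the KMS condition for all $x,y\in\gB$.
\end{proof}

\begin{proposition}\label{phase}
If the pressure is not bounded by $q$, then $\A$ has a primary KMS state with energy density $e_0+q$.
\end{proposition}
\begin{proof}
Decompose the state of Lemma \ref{limit} into primary KMS states, $\psi=\int\psi_z\,d\mu(z)$. We show that almost every $\psi_z$ has energy density $e$.

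First fix a test function $g\ge0$. Then $\psi_z(\Theta(g)^2)<\infty$ for almost all $z$. Let $G$ be a sum of $N$ disjointly supported translates of $g$. By translation invariance and (T4), $\psi_z(\Theta(G))=N\psi_z(\Theta(g))$. Also $Q(G)=NQ(g)$ and $Q(G')=NQ(g')$. So \eqref{moments} gives
\[
N^2\int\Big(\psi_z(\Theta(g))-e\int g\Big)^2d\mu(z)\le\psi\Big(\Big(\Theta(G)-e\int G\Big)^2\Big)=O(N).
\]
Thus $\psi_z(\Theta(g))=e\int g$ for almost all $z$. By taking differences, this holds for each fixed test function.

It remains to choose the null set independently of $g$. For $m\in\NN$, take a test function $\eta_m\ge0$ supported in $(-2m,2m)$ and equal to $1$ on $[-m,m]$. Let $w_0,w_1,\dots$ be the sines and cosines of period $4m$, in order of frequency, and put $g_{m,k}=\eta_mw_k$. Applying \eqref{moments} to $\eta_m(1+w_k)$ and $\eta_m$ gives $\psi(\Theta(g_{m,k})^2)\le C_m(1+k)^4$. Hence, outside a single null set,
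\[
\sum_k(1+k)^{-6}\psi_z(\Theta(g_{m,k})^2)<\infty,\qquad\psi_z(\Theta(g_{m,k}))=e\int g_{m,k}
\]
for all $m$ and $k$. A test function $g$ supported in $(-m,m)$ equals $\sum_kc_kg_{m,k}$ with rapidly decreasing coefficients $c_k$. Apply (T4) to a vector representing $\psi_z$ on $\B(-2m,2m)$. It shows that $\psi_z(\Theta(g)^2)<\infty$ and $\psi_z(\Theta(g))=e\int g$.
\end{proof}

\subsection{Nets with bounded pressure}

Throughout this subsection we assume \eqref{bounded} for some fixed $q$ and $b$. We write $\theta_r:=\theta_{b+r,b}$ for $r\ge0$. These maps form a semigroup of endomorphisms of $\R_b$. Put
\[
I_-:=e^{2\pi(-b-1,-b)},\qquad I_+:=e^{2\pi(b,b+1)},\qquad E:=I_-\cup I_+ .
\]
By Haag duality, $\hat\A(E)=\R_b\cap\B(-b-1,b+1)$. The map $\theta_r$ is implemented by a diffeomorphism $\Gamma_r$ of $S^1$ that agrees with $\delta_{\pm2\pi r}$ on $I_\pm$.

\subsubsection{A normal limit state}

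\begin{lemma}\label{compression}
Let $b'\ge b$, and let $\chi$ be a normal state of $\M$ with $S(\chi\|\f)<\infty$. There is a normal state $\chi'$ of $\M$ such that
\[
\chi'|_{\R_b}=\chi\circ\theta_{b',b},\qquad S(\chi'\|\f)\le S(\chi\|\f)+2q(b'-b).
\]
\end{lemma}
\begin{proof}
For a hermitian normal functional $\sigma$ on $\R_b$, let $F(\sigma)$ be the infimum of $S(\chi'\|\f)$ over the normal states $\chi'$ of $\M$ that extend $\sigma$, with $\inf\emptyset=\infty$. The function $F$ is convex. Since the sublevel sets of $S(\cdot\|\f)$ are weakly compact, $F$ is lower semicontinuous and the infimum is attained when finite. By \eqref{var}, the Legendre transform of $F$ is $h\mapsto P_h(b)$. The Fenchel-Moreau theorem and \eqref{bounded} give
\begin{align*}
F(\chi\circ\theta_{b',b})&=\sup_h\big(\chi(\theta_{b',b}(h))-P_h(b)\big)\\
&\le\sup_h\big(\chi(\theta_{b',b}(h))-P_h(b')\big)+2q(b'-b)\le S(\chi\|\f)+2q(b'-b),
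\end{align*}
where $h$ ranges over the boundary conditions in $\R_b$.
\end{proof}

So compressing an interval costs a bounded amount of relative entropy. Stretching it gains an amount proportional to the energy it contains. We alternate the two operations and argue as in Foster's drift criterion for Markov chains.

\begin{proposition}\label{normal}
There is a sequence $r_n\to\infty$ such that $\f\circ\theta_{r_n}$ converges pointwise on $\hat\A(E)$ to a normal state $\hat\f$.
\end{proposition}
\begin{proof}
Take a test function $0\le g\le\frac12$ supported in $(-b-3,b+3)$ and equal to $\frac12$ on $(-b-2,b+2)$. Put $f=1-g$. Choose $\gamma_f$ to be a stretching from $b+3$ to $b':=b+3+\ell(f)/2$.

We define normal states $\chi_n$ with $S(\chi_n\|\f)<\infty$ inductively, starting from $\chi_0=\f$. By Proposition \ref{entropy}, $\chi_n(\Theta(g))$ is finite and
\[
S(\chi_n\circ\gamma_f^{-1}\|\f)=S(\chi_n\|\f_f)=S(\chi_n\|\f)-\chi_n(\Theta(g))+W(f).
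\]
Let $\chi_{n+1}$ be the state obtained from $\chi_n\circ\gamma_f^{-1}$ by Lemma \ref{compression}. On $\R_b$ it equals $\chi_n\circ\theta_{b+3,b'}\circ\theta_{b',b}=\chi_n\circ\theta_3$. Thus $\chi_n|_{\R_b}=\f\circ\theta_{3n}$. With $C=W(f)+2q(b'-b)$, we also have
\[
S(\chi_{n+1}\|\f)\le S(\chi_n\|\f)-\chi_n(\Theta(g))+C .
\]
Relative entropy is nonnegative, so $\sum_{n<N}\chi_n(\Theta(g))\le NC$ for all $N$. Hence $\chi_n(\Theta(g))\le C+1$ for infinitely many $n$. By Proposition \ref{compact}, applied to $2g$, a subsequence of the $\chi_n$ converges on $\B(-b-1,b+1)$ to a normal state. Its restriction to $\hat\A(E)$ is the required $\hat\f$.
\end{proof}

\subsubsection{Proof of complete rationality}

Longo and Xu \cite{LX} derived strong additivity from finiteness of the index. We need it before the index is known to be finite, so we derive it from the normality of $\hat\f$.

\begin{lemma}\label{additive}
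The net $\A$ is strongly additive.
\end{lemma}
\begin{proof}
We use the algebras $\A^d(I,p)$ of Appendix \ref{dual}. Take an interval $I_0\Subset I_-$ and points $p<p'$ in $I_+$. Let $\kappa$ be a diffeomorphism, supported in a compact subset of $I_+$, that agrees with a M\"obius transformation near $p$ and maps $p$ to $p'$. For $y\in\A^d(I_0,p)$, put
\[
y':=\Ad U(\kappa)(y)\in\A^d(I_0,p'),\qquad z:=y-y'\in\hat\A(E).
\]
We shall prove that $z=0$.

The diffeomorphism $\kappa_r=\delta_{2\pi r}\circ\Gamma_r$ is the identity on $I_-$ and equals $\delta_{4\pi r}$ on $I_+$. Moreover $\f\circ\theta_r=\omega\circ\Ad U(\kappa_r)$ on $\hat\A(E)$. Let $v$ be a vector field supported in $I_0'$ that agrees with the generator of rotations near the arc $[p,\infty]$. Let $t_r$ and $t_r'$ be the times at which its flow takes $p$ to $e^{4\pi r}p$ and to $e^{4\pi r}p'$. By Lemma \ref{germ},
\[
\Ad U(\kappa_r)(y)=\Ad e^{it_rT(v)}(y),\qquad\Ad U(\kappa_r)(y')=\Ad e^{it'_rT(v)}(y).
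\]
Both $t_r$ and $t'_r$ tend to the finite time at which $p$ reaches $\infty$. Hence $\Ad U(\kappa_r)(z)\to0$ strongly. For $a\in\A(I_0)$ we get
\[
\hat\f(a^*z^*za)=\lim_n\|\Ad U(\kappa_{r_n})(z)\,a\Omega\|^2=0 .
\]
Since $\hat\f$ is normal, it has a support projection $s\ne0$, and $zas=0$.

The hypotheses on $I_0,p,p',\kappa$ are preserved by small rotations. The same argument therefore gives $\Ad U(\rho_{-t})(za)\,s=0$, that is $zaU(\rho_t)s=0$, for small $|t|$. By positivity of $L_0$ and analytic continuation, this holds for all $t$. Taking Fourier coefficients, we find an eigenvector $\xi$ of $L_0$ with $za\xi=0$ for all $a\in\A(I_0)$. As $\xi$ is cyclic for $\A(I_0)$, we conclude that $z=0$.

Thus $y$ commutes with the algebras of the components of both $I_0'\setminus\{p\}$ and $I_0'\setminus\{p'\}$. These components cover $I_0'$. By additivity and Haag duality, $y\in\A(I_0)$. So $\A^d(I_0,p)=\A(I_0)$. Taking commutants gives strong additivity for the pair $(I_0',p)$, and M\"obius covariance gives it for all pairs.
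\end{proof}

For completely rational nets, Xu \cite{Xu} studied the two-interval expectation under contraction of intervals. We use a contraction limit to construct the expectation.

\begin{lemma}\label{expectation}
There is a normal conditional expectation of $\hat\A(E)$ onto $\A(E)$.
\end{lemma}
\begin{proof}
Let $\gA_-$ be the union of the $\A(I)$ with $\infty\notin\bar I$, and $\gA_+$ the union of those with $0\notin\bar I$. For $X=\sum_ia_i\otimes a'_i$ in the algebraic tensor product $\gA_-\odot\gA_+$, put
\[
X_r:=\sum_i\alpha_{-r}(a_i)\,\alpha_r(a'_i).
\]
As $r\to\infty$, the two factors become localized near $0$ and near $\infty$. So $(XY)_r=X_rY_r$ and $(X^*)_r=X_r^*$ for large $r$. By the weak convergence of dilations recalled in Section \ref{nets}, $\omega(X_r)\to\<\Omega_2,X\Omega_2\>$, where $\Omega_2=\Omega\otimes\Omega$. In particular $\|X_r\Omega\|\to\|X\Omega_2\|$. Taking the limit along a free ultrafilter, we can therefore define a unital positive map $\E:\hat\A(E)\to B(\H\otimes\H)$ by
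\[
\<X\Omega_2,\E(y)Y\Omega_2\>=\lim_n\<X_{r_n}\Omega,\theta_{r_n}(y)Y_{r_n}\Omega\>.
\]

Let $a\in\A(I)$ with $\bar I\subset I_-'\setminus\{\infty\}$. For large $r$, the interval $\delta_{-2\pi r}I$ is disjoint from $\Gamma_rE$. So $\alpha_{-r}(a)$ commutes with $\theta_r(y)\in\hat\A(\Gamma_rE)$, and $a\otimes1$ commutes with $\E(y)$. By additivity and Lemma \ref{additive}, such elements $a$ generate $\A(I_-')$. The second tensor factor is treated in the same way. Hence $\E$ takes values in $\A(I_-)\otimes\A(I_+)$.

The state $\omega\otimes\omega$ is faithful on this algebra, and $(\omega\otimes\omega)\circ\E=\hat\f$ is normal. Therefore $\E$ is normal. For $a_\pm\in\A(I_\pm)$ we have $\theta_r(a_-a_+)=(a_-\otimes a_+)_r$, so $\E(a_-a_+)=a_-\otimes a_+$. Composing $\E$ with the split isomorphism gives a normal projection of norm one onto $\A(E)$, that is, a normal conditional expectation.
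\end{proof}

\begin{proposition}\label{rational}
If the pressure is bounded by some $q>0$, then $\A$ is completely rational.
\end{proposition}
\begin{proof}
The net is split by \cite{MTW} and strongly additive by Lemma \ref{additive}. Hence $\A(E)\vee\A(E')=B(\H)$, so $\A(E)\subset\hat\A(E)$ is an irreducible inclusion of factors. Let $\E$ be the expectation of Lemma \ref{expectation}. Its support lies in the relative commutant, so $\E$ is faithful.

The commutant inclusion is $\A(E')\subset\hat\A(E')$. A diffeomorphism maps $E$ onto $E'$, so this inclusion also has a faithful normal expectation $\E'$. The index of $\E$ is $\E^{-1}(1)$, where $\E^{-1}$ is the dual operator-valued weight from $\hat\A(E')$ to $\A(E')$ \cite{Kosaki}. For an irreducible inclusion, any two normal faithful semifinite operator-valued weights are proportional, since their Connes cocycle lies in the relative commutant \cite{Haagerup}. Thus $\E^{-1}$ is a multiple of $\E'$, and the index is finite.
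\end{proof}

\subsection{The characterization of complete rationality}\label{conclusion}

\begin{theorem}\label{main}
Let $\A$ be a conformal net with central charge $c$, and let $\beta>0$. If $\A$ is not completely rational, then for every $e\ge\pi c/12\beta^2$ there is a primary, locally normal $\beta$-KMS state on $\gA$ with energy density $e$. Consequently, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\A$ is completely rational;
\item[$(b)$] $\A$ has exactly one $\beta$-KMS state;
\item[$(c)$] some number $e\ge\pi c/12\beta^2$ is not the energy density of a primary $\beta$-KMS state.
\end{itemize}
\end{theorem}
\begin{proof}
By scaling we may take $\beta=1$. The value $e=e_0$ is attained by $\geo$. Let $q=e-e_0>0$, and suppose that $\A$ is not completely rational. By Proposition \ref{rational}, the pressure is not bounded by $q$. Proposition \ref{phase} then provides the required state.

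This proves the first statement, and with it $(c)\Rightarrow(a)$. The implication $(a)\Rightarrow(b)$ is the main theorem of \cite{CLTW1}, and $(b)\Rightarrow(c)$ is clear.
\end{proof}

A completely rational net has finitely many sectors, all of finite index \cite{KLM}. We therefore obtain the following.

\begin{corollary}
Suppose that a conformal net has infinitely many sectors, or has a sector of infinite index, or is not strongly additive. Then it has at least a continuum of primary KMS states at every positive temperature.
\end{corollary}

\begin{rem}
For $\vir_1$, the energy densities of the primary $\beta$-KMS states are exactly the numbers $e\ge\pi/12\beta^2$, and each occurs once \cite{CLTW2}. So neither the range nor the multiplicity in Theorem \ref{main} can be improved in general. The theorem is not a classification: for $\vir_c$ with $c>1$, there are also KMS states with energy density below $\pi c/12\beta^2$ \cite{CLTW2}.
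\end{rem}

\appendix

\section{Local energy and normality}\label{compactness}

Limits of states of bounded energy are usually shown to be locally normal by means of a phase space condition; see for instance \cite{Dybalski}. For conformal nets, a bound on the \emph{local} energy is enough. The first step is in the spirit of Buchholz's harmonic analysis of local operators \cite{Buchholz}. The second is a quantitative form of an analyticity argument of Borchers \cite{Borchers}.

\begin{lemma}\label{small}
Let $g\ge0$ be a test function equal to $1$ on an interval $V$, and let $K\ge0$ differ from $\Theta(g)$ by a constant. Let $\chi_1,\chi_2$ be normal states of $\M$ with $\chi_j(K)\le\Lambda$. Then, for every interval $I\subset V$ of length $\e$,
\[
\|(\chi_1-\chi_2)|_{\B(I)}\|\le C\sqrt{\Lambda\e},
\]
where $C$ is a numerical constant.
\end{lemma}
\begin{proof}
Let $x=x^*\in\B(I)$ with $\|x\|\le1$, and put $x_t=\Ad e^{itK}(x)$. The flow of $g$ moves $I$ off itself in time $\e$, so $[x_s,x_t]=0$ for $|s-t|\ge\e$. As $t\to\pm\infty$, the image of $I$ shrinks to a point. All weak limit points of $x_t$ are then scalars, so $(\chi_1-\chi_2)(x_t)\to0$.

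Fix a test function $m\ge0$ with integral $1$. Below, $C$ denotes constants that depend only on $m$. For $\lambda>0$, put $x(\lambda)=\int\lambda m(\lambda t)x_t\,dt$. Then $(\chi_1-\chi_2)(x(\lambda))\to0$ as $\lambda\to0$. Let $k_0$ be the test function with $k_0'(t)=m(t)-\frac12m(t/2)$, and set
\[
k(t)=k_0(\lambda t),\qquad X=\int k(t)x_t\,dt,\qquad Y=\int k'(t)x_t\,dt=x(\lambda)-x(\lambda/2).
\]
The map $t\mapsto\Ad e^{itK}(X)$ is norm differentiable, with $i[K,X]=-Y$. So $e^{isX}$ preserves the domain of $K$, and
\[
0\le e^{isX}Ke^{-isX}=K+\int_0^s\Ad e^{itX}(Y)\,dt\le K+sY+\tfrac12s^2\|[X,Y]\|
\]
for all real $s$. Hence $\chi_j(Y)^2\le2\Lambda\|[X,Y]\|$. By antisymmetry of the commutator,
\[
\|[X,Y]\|\le\iint_{|s-t|<\e}|k(s)k'(t)-k(t)k'(s)|\,ds\,dt\le C\lambda\e^2 ,
\]
because the integrand is at most $C\lambda^2|s-t|$ and vanishes for $|s|>C/\lambda$. Thus
\[
|\chi_j(x(\lambda)-x(\lambda/2))|\le C\e\sqrt{\Lambda\lambda}.
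\]
Summing over $\lambda=2^{-n}/\e$, $n\ge0$, gives $|(\chi_1-\chi_2)(x(1/\e))|\le C\sqrt{\Lambda\e}$.

Finally, the inequality $|e^{itK}-1|^2\le2|t|K$ implies $|\chi_j(x_t-x)|\le2\sqrt{2\Lambda|t|}$. Hence $|\chi_j(x(1/\e)-x)|\le C\sqrt{\Lambda\e}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{compact}
Let $I\Subset\RR$, let $g\ge0$ be a test function equal to $1$ on an open interval $V\supset\bar I$, and let $\Lambda\in\RR$. The restrictions to $\B(I)$ of the normal states $\chi$ of $\M$ with $\chi(\Theta(g))\le\Lambda$ form a relatively weakly compact subset of $\B(I)_*$.
\end{proposition}
\begin{proof}
By \cite[Theorem III.5.4]{Takesaki}, it suffices to show that $\sup_\chi\chi(p_n)\to0$ whenever nonzero projections $p_n\in\B(I)$ decrease to $0$.

Take a test function $0\le g_0\le1$ supported in $V$ and strictly positive on $\bar I$. Let $K\ge0$ differ from $\Theta(g_0)$ by a constant, and put $\tau_t=\Ad e^{itK}$. By (T4), the states under consideration satisfy a common bound $\chi(K)\le\Lambda_0$. Let $\tilde I$ be the interval swept out by $I$ under the flow of $g_0$ for $|t|\le1$. Put
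\[
Y_n=\int_{-1}^1\tau_t(p_n)\,dt\in\B(\tilde I),\qquad\e_n=\f(Y_n)^{1/2}\to0 .
\]
Let $q_n$ be the spectral projection of $Y_n$ for $(\e_n,\infty)$. Then $\f(q_n)\le\e_n$, so $q_n\to0$ strongly.

For unit vectors $\zeta,\zeta'$, the function $F(z)=\<\zeta',p_ne^{izK}(1-q_n)\zeta\>$ is analytic in the upper half-plane, continuous up to the boundary, and bounded by $1$. It satisfies
\[
\int_{-1}^1|F(t)|^2dt\le\<(1-q_n)\zeta,Y_n(1-q_n)\zeta\>\le\e_n .
\]
Subharmonicity of $\log|F|$ and Jensen's inequality give $|F(z)|\le\e_n^{a(z)}$, where $a(z)>0$ is the minimum over $[-1,1]$ of the Poisson kernel at $z$. This bound is uniform in $\zeta,\zeta'$. Taking $z=t+is$ with $s>0$, we obtain
\begin{equation}\label{analytic}
\|p_ne^{-sK}(1-\tau_t(q_n))\|\to0\qquad(n\to\infty).
\end{equation}

The projection $\tau_t(q_n)$ is localized in the image of $\tilde I$ under the flow of $g_0$. This is a subinterval of $V$, and its length $d_t$ tends to $0$ as $t\to\infty$. Lemma \ref{small}, applied to $g$ and the states $\chi$ and $\f$, gives
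\[
\chi(\tau_t(q_n))\le\f(\tau_t(q_n))+C_1\sqrt{d_t},
\]
with $C_1$ independent of $\chi$, $n$ and $t$. If the unit vector $\xi$ represents $\chi$, then $\|(1-e^{-sK})\xi\|^2\le s\Lambda_0$, and so
\[
\|p_n\xi\|\le\sqrt{s\Lambda_0}+\|p_ne^{-sK}(1-\tau_t(q_n))\|+\|\tau_t(q_n)\xi\|.
\]
By \eqref{analytic},
\[
\limsup_n\ \sup_\chi\chi(p_n)^{1/2}\le\sqrt{s\Lambda_0}+C_1^{1/2}d_t^{1/4}.
\]
Now let $s\to0$ and $t\to\infty$.
\end{proof}

\section{Diffeomorphisms and the dual net}\label{dual}

Let $I$ be an interval, let $p\in I'$, and let $I_1,I_2$ be the components of $I'\setminus\{p\}$. Put
\[
\A^d(I,p):=\big(\A(I_1)\vee\A(I_2)\big)'\supset\A(I).
\]
For fixed $p$, this is the dual net of the restriction of $\A$ to $S^1\setminus\{p\}$. The vector $\Omega$ is separating for these algebras, and $\Ad U(\kappa)$ maps $\A^d(I,p)$ onto $\A^d(\kappa I,\kappa(p))$.

\begin{lemma}\label{germ}
Let $\kappa_1,\kappa_2$ be diffeomorphisms of $S^1$ that are the identity on $I$ and agree with M\"obius transformations near $p$. If $\kappa_1(p)=\kappa_2(p)$, then $\Ad U(\kappa_1)=\Ad U(\kappa_2)$ on $\A^d(I,p)$.
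\end{lemma}
\begin{proof}
We may assume that $p=\infty$, and we write $\A^d(I)$ for $\A^d(I,\infty)$. We must show that a diffeomorphism $\kappa$ which is the identity on $I$ and affine near $\infty$ acts trivially on $\A^d(I)$.

If $\kappa$ is the identity near $\infty$, then $U(\kappa)\in\A(I_1)\vee\A(I_2)$ and the claim is clear. So the action of $\kappa$ on $\A^d(I)$ depends only on its germ at $\infty$. The affine group is generated by the dilations about the points of $\RR$. By translation covariance, it is enough to treat the germ of $\delta_s$.

This germ defines an automorphism $\eta$ of $\A^d(I)$ for every $I\Subset\RR$, consistently with inclusions. Since dilations commute with one another, $\eta$ commutes with $\Ad U(\delta_t)$. Enlarging $I$, we may assume that $0\in I$. For $y\in\A^d(I)$, the averages
\[
y_n=\frac1n\int_{-n}^0\Ad U(\delta_t)(y)\,dt
\]
lie in $\A^d(I)$ and satisfy $\omega(\eta(y_n))=\omega(\eta(y))$. By the mean ergodic theorem, $y_n\Omega\to\omega(y)\Omega$. As $\Omega$ is separating, $y_n\to\omega(y)1$ strongly. Hence $\omega\circ\eta=\omega$.

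For $a\in\A(I)$ we now have $\omega(a\eta(y))=\omega(\eta(ay))=\omega(ay)$. Since $\Omega$ is cyclic for $\A(I)$, this gives $\eta(y)\Omega=y\Omega$, and so $\eta(y)=y$.
\end{proof}

\end{document}
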